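\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of stabilization for one-dimensional viscous
heat-conducting media with nonmonotone pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducomet and Zlotnik proved time-independent estimates and stabilization for
large solutions of the one-dimensional Navier--Stokes system with a
nonmonotone pressure $p_0(\eta)+p_1(\eta)\theta$, a body force, and one
fixed and one free end. We give a short, self-contained proof of their whole
theorem, for nuclear fluids and for thermoviscoelastic solids.
At each material point, a modified specific volume follows a scalar gradient
flow with a square-integrable perturbation. One identity for this flow gives
the pressure estimate, the stabilization of the pressure, and the pointwise
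convergence of the specific volume. Beyond the energy estimate, all bounds for
the velocity and the temperature come from one linear inequality.
\end{abstract}

\section{Introduction}

When the pressure decreases with the specific volume $\eta$, the large-time
theory of one-dimensional viscous heat-conducting gases with large data is
well developed \cite{AKM,J,Q}. Models of nuclear fluids \cite{D} and of
thermoviscoelastic solids \cite{RZ} lead instead to laws
\begin{equation}\label{law}
p(\eta,\theta)=p_0(\eta)+p_1(\eta)\theta
\end{equation}
that are not monotone in $\eta$; here $\theta$ is the temperature. There may
then be a continuum of equilibria, including discontinuous ones, and one has
to show that a solution selects one of them. For this question in isothermal
viscoelasticity and related models, see \cite{AB,P,BS,PP}. General pressure
laws were recently treated in \cite{ZZ} for small perturbations of a stable
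state.

For the law (\ref{law}), large data, and fixed--free boundary conditions,
stabilization was established by Ducomet and Zlotnik \cite{DZ} (announced in
\cite{DZ0}). Their proof, the only one we know, has thirteen lemmas. It uses
two results from earlier papers: a comparison lemma for differential
inequalities \cite{Z00} and an $L^q$-stabilization theorem for linear
parabolic problems \cite{Z92,Z00}. The pressure is estimated by integrating by
parts in space-time, after a separate bound for the velocity gradient. The
convergence of $\eta$ requires a further argument, based on an extension of
the Ball--Pego lemma \cite{P}.

In this paper we prove the same theorem without these tools. We work with a
modified volume $w$ which satisfies, at every material point $x$,
\[
\nu w_t/w=p(\eta,\theta)-p_S(x)=f(w)+r .
\]
Here $\nu$ is the viscosity, $p_S$ is the stationary pressure, $f$ does not
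depend on time, and $r$ is square integrable in time. The product $f(w)w_t/w$
is an exact derivative, so squaring the equation shows that $w_t$ and $f(w)$
are square integrable as well. This is the pressure estimate. It also makes
$f(w)w_t$ integrable, which forces both the pressure and the volume to
converge. This argument replaces Lemmas 9--11 of \cite{DZ}. The velocity then
solves a heat equation with a square-integrable forcing flux, and a few lines
replace Lemmas 8, 12 and 13 of \cite{DZ}. Measuring the stress from $-p_S$
removes the force and boundary terms from all these computations.

Several ingredients are inherited. The energy estimate, the Gronwall argument
for the upper bound of $\eta$, and the pairing of the squared total energy
with the fourth power of the velocity belong to Kazhikhov's method
\cite{KS,AKM}. They are used in Lemmas 1, 5 and 7 of \cite{DZ}, and we only
shorten them. The variable $\nu\log w$ is of the type used in \cite{KS,A,P}
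and appears in Lemma 11 of \cite{DZ}. Squaring the equation is the usual
energy--dissipation balance for gradient flows, and passing to a primitive of
$|f|$ is the Modica--Mortola device \cite{M}. Our contribution is to apply
these two devices at each material point and to organize the proof around them.

\section{Statement of the problem and main results}

Let $\Omega=(0,M)$, $Q=\Omega\times\R^+$ and $Q_T=\Omega\times(0,T)$. In
Lagrangian mass coordinates, the specific volume $\eta$, the velocity $v$ and
the temperature $\theta$ satisfy
\begin{equation}\label{sys}
\eta_t=v_x,\qquad v_t=\sigma_x+g,\qquad
e[\eta,\theta]_t=\sigma v_x+\pi_x\qquad\text{in }Q,
\end{equation}
where
\[
\rho=1/\eta,\quad \sigma=\nu\rho v_x-p[\eta,\theta],\quad
\pi=\kappa[\eta,\theta]\rho\theta_x,\quad
e(\eta,\theta)=c_V\theta-P_0(\eta),\quad P_0'=p_0 .
\]
Square brackets denote composition with the solution, and $p$ is given by
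(\ref{law}). The boundary and initial conditions are
\begin{gather}
v|_{x=0}=0,\quad \theta|_{x=0}=\theta_\Gamma,\quad
\sigma|_{x=M}=-p_\Gamma,\quad \pi|_{x=M}=0,\label{bc}\\
(\eta,v,\theta)|_{t=0}=(\eta^0,v^0,\theta^0).\label{ic}
\end{gather}
Here $\nu,c_V,\theta_\Gamma>0$ and $p_\Gamma$ are constants,
$g\in L^1(\Omega)$, and $\kappa\in C^1(\R^+\times\R^+)$ satisfies
$0<\underline\kappa\le\kappa\le\overline\kappa$. We always assume
$p_0,p_1\in C^1(\R^+)$. The nuclear fluid case is defined by
\begin{equation}\label{fluid}
\begin{gathered}
p_0(\eta)\to+\infty\ \text{ as }\eta\to0^+,\qquad p_1\ge0,\\
p_0(\eta)\to0\ \text{ and }\ \eta p_1(\eta)=O(1)\ \text{ as }\eta\to\infty .
\end{gathered}
\end{equation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|_Q$ for that
of $L^2(Q)$. Further, $L^{q,r}(Q)=L^r(\R^+;L^q(\Omega))$, and
\[
\|z\|_{V_2(Q)}=\|z\|_{L^{2,\infty}(Q)}+\|z_x\|_Q,\qquad
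I^*z(x)=\int_x^Mz(\xi)\,d\xi .
\]
The stationary pressure is $p_S:=p_\Gamma-I^*g$. Its minimum and maximum on
$\overline\Omega$ are $\underline p_S$ and $\overline p_S$.

As in \cite{DZ}, a solution means a \emph{regular weak solution}: for each
$T>0$,
\[
\begin{gathered}
\eta\in L^\infty(Q_T),\quad \eta_x,\eta_t\in L^{2,\infty}(Q_T),\quad
\min\nolimits_{\overline Q_T}\eta>0,\\
v,\theta\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)),\quad
\theta>0\text{ in }Q_T .
\end{gathered}
\]
In particular, $\eta$, $v$ and $\theta$ are continuous on $\overline Q$.

Fix $N>1$. The letter $K$, with or without an index, denotes positive
constants that depend only on $N$ and on
$M,\nu,c_V,\underline\kappa,\overline\kappa,p_\Gamma,\theta_\Gamma,p_0,p_1$.
They never depend on $x$, $t$, $q$, $g$ or the initial data. The hypotheses
below weaken as $N$ grows, so the constants can be taken nondecreasing in $N$.

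\begin{theorem}[Ducomet--Zlotnik]\label{th1}
Let $(\eta,v,\theta)$ solve (\ref{sys})--(\ref{ic}). Assume (\ref{fluid}) and
\begin{gather}
N^{-1}\le\eta^0\le N,\quad
\|v^0\|_4+\|\log\theta^0\|_1+\|\theta^0\|_2\le N,\quad \|g\|_1\le N,
\label{data}\\
\underline p_S\ge N^{-1}.\label{pos}
\end{gather}

1. The solution obeys the bounds
\begin{gather*}
K_1^{-1}=\underline\eta\le\eta\le\overline\eta=K_2\quad\text{in }\overline Q,\\
\begin{split}
\|v\|_{V_2(Q)}+\|v^2\|_{V_2(Q)}&+\|\theta-\theta_\Gamma\|_{V_2(Q)}\\
&+\|\log\theta\|_{L^{1,\infty}(Q)}+\|(\log\theta)_x\|_Q\le K_3,
\end{split}\\
\|p[\eta,\theta]-p_S\|_Q\le K_4,
\end{gather*}
and $\|v^2\|_2+\|\theta-\theta_\Gamma\|_2+\|p[\eta,\theta]-p_S\|_2\to0$ as
$t\to\infty$.

2. Assume also that
\begin{equation}\label{flat}
\text{no set }\{\zeta>0:\ p(\zeta,\theta_\Gamma)=c\}\text{ with }
c\in[\underline p_S,\overline p_S]\text{ has an interior point.}
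\end{equation}
Then $\eta_S(x):=\lim_{t\to\infty}\eta(x,t)$ exists for every
$x\in\overline\Omega$. The limit belongs to $L^\infty(\Omega)$ and satisfies
\[
p(\eta_S(x),\theta_\Gamma)=p_S(x),\qquad
\underline\eta\le\eta_S(x)\le\overline\eta\qquad\text{on }\overline\Omega .
\]
Moreover, $\|\eta(\cdot,t)-\eta_S\|_q\to0$ for every $q\in[1,\infty)$.

3. If the hypotheses of Claim 1 hold and $\|v^0\|_q\le N$ for some
$q\in(4,\infty)$, then
\[
\|v\|_{L^{q,\infty}(Q)}+\|v\|_{L^{\infty,q}(Q)}\le K_5q
\]
with $K_5$ independent of $q$, and $\|v(\cdot,t)\|_q\to0$ as $t\to\infty$.
\end{theorem}

\noindent{\bf Remarks.}

1. The proof gives the stronger pressure estimate
\[
\sup_{x\in\overline\Omega}\int_0^\infty
\bigl(p[\eta,\theta](x,t)-p_S(x)\bigr)^2\,dt\le K .
\]

2. The existence of regular weak solutions is a separate result
\cite[Appendix]{DZ}. It is not part of Theorem \ref{th1} and is not used here.

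\medskip
For thermoviscoelastic solids, one assumes that there are
$0<\check\eta\le\hat\eta$ with
\begin{equation}\label{solid}
p_0\ge\overline p_S,\ \ p_1\ge0\ \text{ on }(0,\check\eta],\qquad
p_0\le\underline p_S,\ \ p_1\le0\ \text{ on }[\hat\eta,\infty).
\end{equation}

\begin{theorem}[Ducomet--Zlotnik]\label{th2}
In Theorem \ref{th1}, hypotheses (\ref{fluid}) and (\ref{pos}) may be replaced
by (\ref{solid}). The constants then depend also on $\check\eta$ and $\hat\eta$.
\end{theorem}

\section{Proof of the results}

After rewriting the system, we bound the energy and the specific volume
(Lemmas \ref{energy} and \ref{volume}), and then $v^2$ and $\theta$ (Lemmas
\ref{linear} and \ref{temp}). Lemma \ref{point} is the argument at a fixed
material point, and Lemma \ref{vel} gives the remaining velocity estimates.
Theorem \ref{th2} is treated last.

\subsection{A priori estimates and proof of Theorem \ref{th1}}

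Note that $|p_S|\le|p_\Gamma|+N$. Put
\begin{gather*}
\phi:=p[\eta,\theta]-p_S,\qquad f(x,\zeta):=p(\zeta,\theta_\Gamma)-p_S(x),
\qquad S:=\sigma+p_S=\nu\rho v_x-\phi,\\
E:=\tfrac12v^2+c_V(\theta-\theta_\Gamma),\qquad w:=\eta\exp(I^*v/\nu).
\end{gather*}
The third equation in (\ref{sys}) reads
\begin{equation}\label{heat}
c_V\theta_t=\pi_x+(\sigma+p_0[\eta])v_x
=\pi_x+\nu\rho v_x^2-p_1[\eta]\theta v_x .
\end{equation}
Since $p_S'=g$ and $p_S(M)=p_\Gamma$, we obtain
\begin{align}
v_t&=S_x, & v|_{x=0}&=S|_{x=M}=0,\label{ev}\\
E_t&=(Sv+\pi)_x+(p_0[\eta]-p_S)v_x, & E|_{x=0}&=(Sv+\pi)|_{x=M}=0.\label{eE}
\end{align}
By (\ref{ev}), $(I^*v)_t=-S$. Hence $(\nu\log w)_t=\nu\rho v_x-S=\phi$, that is,
\begin{equation}\label{ew}
\nu w_t=w\phi .
\end{equation}
As $w$ and $\phi$ are continuous on $\overline Q$, the time-integrated form of
(\ref{ew}) holds everywhere. Thus $w(x,\cdot)$ is a $C^1$ solution of
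(\ref{ew}) for \emph{every} $x\in\overline\Omega$.

By (\ref{fluid}) and (\ref{pos}), there are positive numbers
$\check\eta\le N^{-1}$ and $\hat\eta\ge N$, depending on the same quantities
as $K$, such that
\begin{equation}\label{sign}
p(\zeta,\vartheta)\ge\overline p_S\ \text{ for }\zeta\le\check\eta,\ \vartheta\ge0;
\qquad
p(\zeta,\theta_\Gamma)\le\underline p_S\ \text{ for }\zeta\ge\hat\eta .
\end{equation}

\begin{lemma}\label{energy}
Let $D(t):=\int_\Omega\bigl(\rho v_x^2/\theta+\rho\theta_x^2/\theta^2\bigr)\,dx$.
Then
\[
\sup_{t\ge0}\bigl(\|v\|_2+\|\theta\|_1+\|\log\theta\|_1\bigr)
+\int_0^\infty D\,dt\le K,
\]
and for almost every $t$,
\begin{equation}\label{sup}
\|v\|_\infty^2\le\|v_x\|_1^2\le KD\|\eta\|_\infty,\qquad
\|\theta\|_\infty\le2\theta_\Gamma+KD\|\eta\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $U(x,\zeta):=-\int_1^\zeta f(x,s)\,ds$. Subtract (\ref{heat}), multiplied by
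$\theta_\Gamma/\theta$, from (\ref{eE}), and integrate over $Q_T$. Both $Sv$
and $(1-\theta_\Gamma/\theta)\pi$ vanish at $x=0$ and $x=M$, and
$(p_0[\eta]-p_S+\theta_\Gamma p_1[\eta])v_x=-U(x,\eta)_t$. Therefore
\[
\int_\Omega\bigl(E-c_V\theta_\Gamma\log\theta+U(x,\eta)\bigr)dx\,\Big|_0^T
+\theta_\Gamma\int_{Q_T}\Bigl(\frac{\nu\rho v_x^2}{\theta}
+\frac{\kappa\rho\theta_x^2}{\theta^2}\Bigr)dx\,dt=0 .
\]
(If $\inf_{Q_T}\theta=0$, use the multiplier
$(\theta_\Gamma+\varepsilon)/(\theta+\varepsilon)$ and let
$\varepsilon\downarrow0$, by monotone and dominated convergence.)

By (\ref{sign}), $U(x,\cdot)$ attains its minimum in $[\check\eta,\hat\eta]$,
and $|U|\le K$ on that interval. Also
$\theta-\theta_\Gamma\log\theta\ge K^{-1}(\theta+|\log\theta|)-K$. By
(\ref{data}), the integral at $t=0$ is at most $K$. This proves the first
estimate.

The Cauchy--Schwarz inequality now gives
\[
\|v_x\|_1^2+4\|(\sqrt\theta)_x\|_1^2\le D\int_\Omega\eta\theta\,dx
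\le KD\|\eta\|_\infty ,
\]
and (\ref{sup}) follows from the boundary conditions at $x=0$.
\end{proof}

\begin{lemma}\label{volume}
We have $K^{-1}\le\eta\le K$ and $K^{-1}\le w\le K$ in $\overline Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, $|I^*v|\le K$, so $K_0^{-1}\le w/\eta\le K_0$ for some
$K_0$. Initially $w\ge\check\eta/K_0$. Wherever $w\le\check\eta/K_0$, we have
$\eta\le\check\eta$, and then $w_t\ge0$ by (\ref{ew}) and (\ref{sign}). Hence
$w\ge\check\eta/K_0$ and $\eta\ge\underline\eta:=\check\eta/K_0^2$ everywhere.

By (\ref{fluid}), the functions $\zeta\,(p_0(\zeta)-\frac1{2N})$ and
$\zeta p_1(\zeta)$ are bounded above on $[\underline\eta,\infty)$. With
(\ref{pos}), this gives $\eta\,(\phi+\frac1{2N})\le K(1+\theta)$. Set
$\alpha:=1/(2N\nu)$ and $W(t):=\|w\|_\infty$. Then (\ref{ew}) and (\ref{sup})
yield
\[
w_t+\alpha w\le K(1+\theta)\le K(1+DW).
\]
Consequently
\[
W(t)\le W(0)+K\int_0^te^{-\alpha(t-\tau)}(1+DW)\,d\tau
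\le K+K\int_0^tDW\,d\tau .
\]
Since $\int_0^\infty D\,dt\le K$, Gronwall's inequality gives $W\le K$.
\end{proof}

We make no further use of (\ref{fluid}), (\ref{pos}) or (\ref{sign}). The two
lemmas imply
\begin{equation}\label{vD}
\|v\|_\infty^2\le\|v_x\|_1^2\le KD,\qquad
|\phi|\le K(1+|\theta-\theta_\Gamma|),\qquad \|(\log\theta)_x\|_Q\le K .
\end{equation}
Both diffusion coefficients, $\nu\rho$ and $\kappa\rho/c_V$, lie between
$a_0:=\min\{\nu,\underline\kappa/c_V\}/\overline\eta$ and $K$.

The next lemma records two standard facts.

\begin{lemma}\label{linear}
1. Let $z\in H^1(Q_T)\cap C(\overline Q_T)$ satisfy $z_t=J_x$ and
$z|_{x=0}=J|_{x=M}=0$, where $J=az_x-b$, $a_0\le a\in L^\infty(Q_T)$ and
$b\in L^2(Q_T)$. Then, for $q\ge2$,
\begin{equation}\label{lin}
\frac d{dt}\|z\|_q^q+a_0\bigl\|(|z|^{q/2})_x\bigr\|_2^2
\le\frac{q^2}{2a_0}\int_\Omega|z|^{q-2}b^2\,dx .
\end{equation}

2. Let $Y,h\in L^1(\R^+)$ be nonnegative, with $Y$ locally absolutely
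continuous and $Y'\le h$. Then $Y(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Integration by parts gives
$\frac d{dt}\|z\|_q^q=-q(q-1)\int_\Omega|z|^{q-2}z_xJ\,dx$. Now use
$z_xJ\ge\frac{a_0}2z_x^2-\frac1{2a_0}b^2$ and $q^2/2\le q(q-1)\le q^2$.
The second assertion follows from $Y(t)\le\int_{t-1}^t(Y+h)\,d\tau$.
\end{proof}

By (\ref{ev}), inequality (\ref{lin}) holds for $z=v$ with $b=\phi$.

\begin{lemma}\label{temp}
We have $\|v^2\|_{V_2(Q)}+\|\theta-\theta_\Gamma\|_{V_2(Q)}\le K$, and
$\|v^2\|_2+\|\theta-\theta_\Gamma\|_2\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
With $a:=\kappa\rho/c_V$ we have $\pi=a(E_x-vv_x)$. So (\ref{eE}) has the form
required in Lemma \ref{linear}, with $z=E$ and
\[
b=(a-\nu\rho)vv_x+\phi v+I^*\bigl((p_0[\eta]-p_S)v_x\bigr).
\]
Apply (\ref{lin}) to $E$ with $q=2$, and to $v$ with $q=4$:
\begin{align*}
\frac d{dt}\|E\|_2^2+a_0\|E_x\|_2^2
&\le K_*\bigl(\|(v^2)_x\|_2^2+\|\phi v\|_2^2+\|v_x\|_1^2\bigr),\\
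\frac d{dt}\|v^2\|_2^2+a_0\|(v^2)_x\|_2^2&\le K\|\phi v\|_2^2 .
\end{align*}
Set $Y:=\|E\|_2^2+(1+K_*/a_0)\|v^2\|_2^2$, and recall that
$c_V(\theta-\theta_\Gamma)=E-\frac12v^2$. By (\ref{vD}),
$\|\phi v\|_2^2\le\|v\|_\infty^2\|\phi\|_2^2\le KD(1+Y)$. Hence
\[
Y'+a_0\bigl(\|E_x\|_2^2+\|(v^2)_x\|_2^2\bigr)\le KD(1+Y).
\]
Since $Y(0)\le K$, Gronwall's inequality gives $Y\le K$, and integration gives
$\|E_x\|_Q+\|(v^2)_x\|_Q\le K$. This proves the estimate. As $E$ and $v^2$
vanish at $x=0$, it follows that $Y\in L^1(\R^+)$. Since also $Y'\le KD$,
Lemma \ref{linear} shows that $Y(t)\to0$.
\end{proof}

We come to the main step.

\begin{lemma}\label{point}
For every $x\in\overline\Omega$,
\begin{equation}\label{key}
\int_0^\infty\bigl(\phi^2+f(x,w)^2\bigr)\,dt\le K .
\end{equation}
Moreover, $\|\phi\|_2\to0$ as $t\to\infty$. Under (\ref{flat}), the
conclusions of Claim 2 hold.
\end{lemma}

\begin{proof}
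By Lemma \ref{volume}, $\eta$ and $w$ take values in a fixed interval
$\Lambda=[K^{-1},K]$, on which $p(\cdot,\theta_\Gamma)$ is Lipschitz. The
definition of $w$ gives $|w-\eta|\le K\|v\|_2$. So
\[
r:=\phi-f(x,w)=p(\eta,\theta_\Gamma)-p(w,\theta_\Gamma)
+p_1(\eta)(\theta-\theta_\Gamma)
\]
satisfies $|r|\le K(\|v\|_2+|\theta-\theta_\Gamma|)$. In particular,
$r^2\le K(D+\|\theta_x\|_2^2)$. By Lemmas \ref{energy} and \ref{temp},
\begin{equation}\label{rem}
\sup_{x\in\overline\Omega}\int_0^\infty r^2\,dt\le K,\qquad
\|r\|_2+\|w-\eta\|_\infty\to0\quad\text{as }t\to\infty .
\end{equation}

Fix $x$ and omit it from the notation. Square the equality $\phi-f(w)=r$, and
substitute $\phi=\nu w_t/w$ in the cross term. This gives
\[
\int_0^T\bigl(\phi^2+f(w)^2\bigr)\,dt
=\int_0^Tr^2\,dt+2\nu\int_{w(0)}^{w(T)}\frac{f(\zeta)}{\zeta}\,d\zeta\le K ,
\]
which proves (\ref{key}).

By (\ref{key}) and (\ref{ew}), $f(w)w_t\in L^1(\R^+)$. Hence $G(w(t))$ has a
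limit as $t\to\infty$ whenever $G\in C^1(\Lambda)$ and $|G'|\le K|f|$. We make
two choices of $G$.

First take $G=f^2$. The limit must be zero, by (\ref{key}). Thus
$f(x,w(x,t))\to0$ for every $x$, and by bounded convergence also in
$L^2(\Omega)$. With (\ref{rem}), this gives $\|\phi\|_2\to0$.

Next take $G(\zeta)=\int_1^\zeta|f(s)|\,ds$. Under (\ref{flat}) this function
is strictly increasing, so it has a continuous inverse on $G(\Lambda)$.
Therefore $w(x,t)$ tends to a limit $\eta_S(x)$, and $f(x,\eta_S(x))=0$ by the
preceding paragraph. By (\ref{rem}), $\eta(x,t)$ has the same limit.
Measurability and the bounds $\underline\eta\le\eta\le\overline\eta$ pass to
$\eta_S$, and bounded convergence gives $\|\eta-\eta_S\|_q\to0$ for $q<\infty$.
\end{proof}

\begin{lemma}\label{vel}
We have $\|v_x\|_Q\le K$. If $\|v^0\|_q\le N$ for some $q\in(4,\infty)$, the
conclusions of Claim 3 hold.
\end{lemma}

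\begin{proof}
By (\ref{key}), (\ref{vD}) and Lemma \ref{temp},
\begin{equation}\label{phi}
\|\phi\|_Q+\|\phi\|_{L^{2,\infty}(Q)}\le K .
\end{equation}
Integrating (\ref{lin}) with $z=v$ and exponent $2$ therefore gives
$\|v_x\|_Q\le K$.

Now put
\[
m(t):=\|v\|_\infty,\qquad s(t):=q\sqrt M\,\|\phi\|_2/a_0,\qquad c:=a_0/(2M).
\]
Since $v|_{x=0}=0$, we have $m^q\le M\|(|v|^{q/2})_x\|_2^2$. So (\ref{lin})
implies
\[
\frac d{dt}\|v\|_q^q+2c\,m^q\le c\,s^2m^{q-2}\le c\,s^q+c\,m^q .
\]
By (\ref{phi}), the norm of $s$ is at most $Kq$ in $L^2(\R^+)$ and in
$L^\infty(\R^+)$, hence also in $L^q(\R^+)$. Integrating and taking $q$th roots,
we find
\[
\|v\|_{L^{q,\infty}(Q)}\le N+c^{1/q}Kq,\qquad
\|v\|_{L^{\infty,q}(Q)}\le c^{-1/q}N+Kq .
\]
As $c^{\pm1/q}\le\max\{c,c^{-1}\}$, this is the required bound. Finally,
$Y:=\|v\|_q^q\le Mm^q$ is integrable and $Y'\le cs^q$, so $Y(t)\to0$ by Lemma
\ref{linear}.
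\end{proof}

The estimates of Claim 1 are contained in Lemmas \ref{energy}, \ref{volume},
\ref{temp}, \ref{vel} and in (\ref{vD}), (\ref{phi}). Its limits are given by
Lemmas \ref{temp} and \ref{point}. Claims 2 and 3 were proved in Lemmas
\ref{point} and \ref{vel}. Theorem \ref{th1} follows. \qed

\subsection{Proof of Theorem \ref{th2}}

Decrease $\check\eta$ and increase $\hat\eta$, if necessary, so that
$\check\eta\le N^{-1}$ and $\hat\eta\ge N$. Then (\ref{solid}) implies
(\ref{sign}). Apart from (\ref{sign}), hypotheses (\ref{fluid}) and (\ref{pos})
served only for the upper bound in Lemma \ref{volume}, and this bound is now
obtained like the lower one. Initially $w\le K_0\hat\eta$. Wherever
$w\ge K_0\hat\eta$, we have $\eta\ge\hat\eta$, so $\phi\le0$ and $w_t\le0$.
Hence $w\le K_0\hat\eta$ and $\eta\le K_0^2\hat\eta$ in $\overline Q$. All
other steps apply as written. \qed

\begin{thebibliography}{99}

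\bibitem{A} G. Andrews,
{\it On the existence of solutions to the equation
$u_{tt}=u_{xxt}+\sigma(u_x)_x$,}
J. Differential Equations {\bf 35} 200--231 (1980)

\bibitem{AB} G. Andrews, J.M. Ball,
{\it Asymptotic behaviour and changes of phase in one-dimensional nonlinear
viscoelasticity,} J. Differential Equations {\bf 44} 306--341 (1982)

\bibitem{AKM} S.N. Antontsev, A.V. Kazhikhov, V.N. Monakhov,
{\it Boundary value problems in mechanics of nonhomogeneous fluids,}
North-Holland (1990)

\bibitem{BS} J.M. Ball, Y. \c{S}eng\"ul,
{\it Quasistatic nonlinear viscoelasticity and gradient flows,}
J. Dynam. Differential Equations {\bf 27} 405--442 (2015); arXiv:1401.2715

\bibitem{D} B. Ducomet,
{\it Global existence for a nuclear fluid in one dimension: the $T>0$ case,}
Applications of Mathematics {\bf 47} 45--75 (2002)

\bibitem{DZ0} B. Ducomet, A.A. Zlotnik,
{\it Stabilization for viscous compressible heat-conducting media equations
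with nonmonotone state functions,}
C. R. Math. Acad. Sci. Paris {\bf 334} 119--124 (2002)

\bibitem{DZ} B. Ducomet, A.A. Zlotnik,
{\it Stabilization for equations of one-dimensional viscous compressible
heat-conducting media with nonmonotone equation of state,}
arXiv:math-ph/0206005 (2002); J. Differential Equations {\bf 194} 51--81 (2003).
Lemma numbers refer to the arXiv version.

\bibitem{J} S. Jiang,
{\it On the asymptotic behavior of the motion of a viscous, heat-conducting,
one-dimensional real gas,} Math. Z. {\bf 216} 317--336 (1994)

\bibitem{KS} A.V. Kazhikhov, V.V. Shelukhin,
{\it Unique global solution with respect to time of initial-boundary value
problems for one-dimensional equations of a viscous gas,}
J. Appl. Math. Mech. {\bf 41} 273--282 (1977)

\bibitem{M} L. Modica,
{\it The gradient theory of phase transitions and the minimal interface
criterion,} Arch. Rational Mech. Anal. {\bf 98} 123--142 (1987)

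\bibitem{PP} S. Park, R.L. Pego,
{\it Convergence and non-convergence in a nonlocal gradient flow,}
arXiv:2308.04281 (2023)

\bibitem{P} R.L. Pego,
{\it Phase transitions in one-dimensional nonlinear viscoelasticity:
admissibility and stability,}
Arch. Rational Mech. Anal. {\bf 97} 353--394 (1987)

\bibitem{Q} Y. Qin,
{\it Global existence and asymptotic behaviour for a viscous heat-conducting
one-dimensional real gas with fixed and thermally insulated endpoints,}
Nonlinear Anal. {\bf 44} 413--441 (2001)

\bibitem{RZ} R. Racke, S. Zheng,
{\it Global existence and asymptotic behavior in nonlinear
thermoviscoelasticity,} J. Differential Equations {\bf 134} 46--67 (1997)

\bibitem{ZZ} Q. Zhao, B. Zhu,
{\it Strong solutions and long-time behavior for one-dimensional compressible
Navier--Stokes equations with thermodynamically compatible pressure laws,}
arXiv:2609.15317 (2026)

\bibitem{Z92} A.A. Zlotnik,
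{\it On equations for one-dimensional motion of a viscous barotropic gas in
the presence of a body force,} Siberian Math. J. {\bf 33} 798--815 (1992)

\bibitem{Z00} A.A. Zlotnik,
{\it Uniform estimates and the stabilization of symmetric solutions to one
system of quasilinear equations,}
Differential Equations {\bf 36} 701--716 (2000)

\end{thebibliography}
\end{document}
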